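\documentclass[pra]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}
\title{Lie and Leibniz algebra structures of supergravity Killing forms in five and eleven dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study supergravity Killing forms, the solutions of the equation obeyed by the bilinears of supergravity Killing spinors. In five and eleven dimensions they were known to close under the Clifford bracket only when an extra condition holds. We remove this condition in five dimensions. On every background of minimal supergravity, ungauged or gauged, the Killing forms are a Lie algebra under an explicit first order bracket that extends the bracket of Killing vector fields. In eleven dimensions they are always a Leibniz algebra, and we prove that the five dimensional result has no analogue. On the maximally supersymmetric plane wave no Lie bracket, local or not, is both invariant under the symmetries and compatible with the bracket of Killing vector fields. We also determine when the original condition holds for the bilinears, and show that no flux independent algebraic bracket can replace the Clifford bracket.
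\end{abstract}

\maketitle

\section{Introduction}

The Killing vector fields of a spacetime close under the Lie bracket, and one would like the same to be true of their higher degree analogues. For Killing-Yano forms the Schouten-Nijenhuis bracket closes in constant curvature, but not in general \cite{KRT}. The special Killing-Yano forms that arise as bilinears of geometric Killing spinors behave better. They have been used to extend symmetry superalgebras \cite{AE2} and the Poincar\'e superalgebra \cite{Ertem2}.

In supergravity the Killing spinor equation contains the fluxes. The 1-form bilinears of its solutions are still dual to Killing vector fields, and together with the spinors these generate the Killing superalgebra \cite{FMP,BF}. The other bilinears obey equations that mix forms of different degrees \cite{GGHPR,GP,Papadopoulos}, and it is difficult to include them in an algebra \cite{MPZ}. Figueroa-O'Farrill, Hackett-Jones, Moutsopoulos and Sim\'on showed that the Killing superalgebra of $AdS_4\times S^7$ extends to a maximal superalgebra containing all symmetric bilinears, while that of the maximally supersymmetric plane wave does not \cite{FHMS}. Their obstruction uses the action on the supercharges, so it leaves open whether the forms alone are a Lie algebra.

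A\c{c}{\i}k and Ertem addressed this question for all solutions of the equation satisfied by the bilinears, which they called supergravity Killing forms \cite{AE} (see also \cite{Ertem1}). In six dimensional and heterotic supergravity these forms close under the Clifford bracket. In five and eleven dimensions closure requires an extra algebraic condition on each pair of forms.

Here we decide whether that condition can be removed by a bracket that extends the Lie bracket of Killing vector fields. In five dimensions it can, on every background and without using the field equations. In eleven dimensions there is always a Leibniz product, but there is no covariant Lie bracket of this kind. More precisely, on the plane wave the Lie algebra of Killing vector fields is neither a quotient nor a subalgebra of any invariant Lie algebra of all Killing forms, if the maps are required to respect the symmetries. The statement about quotients is the main technical result. The statement about subalgebras implies the obstruction of \cite{FHMS} for this background.

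Section II sets up the Killing form equation and shows how restrictive the Clifford bracket is. The unconditional structures are constructed in Section III, and the obstruction is proved in Section IV. Section V contains our conclusions. The Clifford algebra computations are collected in two appendices.

\section{Supergravity Killing Forms}

By a background we mean a connected Lorentzian spin manifold $(M,g)$ of dimension $n=5$ or $n=11$, with a closed form $F$ of degree 2 or 4 respectively. Field equations are assumed only when we speak of a solution. The Clifford product is $\widetilde{X}.\alpha=\widetilde{X}\wedge\alpha+i_X\alpha$, where $\widetilde{X}$ is the metric dual of $X$.

For $n=5$ the signature is mostly minus, the spinor space is $S=\mathbb{C}^4$, and the spinor inner product is Hermitian with self-adjoint vectors. For $n=11$ the signature is mostly plus, $S=\mathbb{R}^{32}$, and the inner product is symplectic with anti-self-adjoint vectors. We write $\bar{\epsilon}=(\epsilon,\cdot)$. The volume form acts as a scalar, so $\mathrm{End}(S)$ is identified with the forms of degree at most $(n-1)/2$, taken complex for $n=5$. Allowing all degrees would only add a second copy of the problem, with $F$ replaced by $-F$.

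In both dimensions the Killing spinor equation is
\begin{equation}\label{kse}
\nabla_X\epsilon=-\beta_X.\epsilon,\qquad \beta_X=c\,(\widetilde{X}.F-3F.\widetilde{X}),
\end{equation}
with $c=1/(4\sqrt{3})$ for $n=5$ and $c=1/24$ for $n=11$. Let $t$ be the linear anti-automorphism of the Clifford algebra that fixes vectors for $n=5$ and reverses their sign for $n=11$. The adjoint of $\beta_X$ is
\begin{equation}\label{adj}
\beta_X^t=c\,(3\widetilde{X}.F-F.\widetilde{X}),\qquad \beta_X+\beta_X^t=8c\,i_XF.
\end{equation}
Therefore every bilinear $\omega=\epsilon\bar{\epsilon}'$ of Killing spinors satisfies
\begin{equation}\label{kfe}
\nabla_X\omega=-\beta_X.\omega-\omega.\beta_X^t=-[\beta_X,\omega]_{Cl}-8c\,\omega.i_XF.
\end{equation}
The solutions of (\ref{kfe}) are the supergravity Killing forms. They are the parallel sections of $S\otimes S$ for the connection induced by (\ref{kse}), and they need not be bilinears. We denote their space by $\mathfrak{F}$, and the span of the squares $\epsilon\bar{\epsilon}$ by $\mathfrak{F}^+$.

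The last term of (\ref{kfe}) differs from the one printed in \cite{AE}. For $n=11$ the sign is opposite. For $n=5$ that paper takes the vectors to be anti-self-adjoint and finds $\widetilde{X}\wedge F$ in place of $i_XF$. We use (\ref{kfe}) because it gives the Killing equation for the 1-form part, in agreement with \cite{GGHPR,FMP}.

Let $\langle\alpha\rangle=\mathrm{tr}\,\alpha/\dim S$. For $\omega\in\mathfrak{F}$ define a function, a vector field and a 2-form by
\begin{equation}
f=\langle\omega\rangle,\qquad g(K,Y)=\langle\widetilde{Y}.\omega\rangle,\qquad \Omega(Y,Z)=\langle(\widetilde{Y}\wedge\widetilde{Z}).\omega\rangle.
\end{equation}
Thus $\widetilde{K}$ is the 1-form part of $\omega$. The following identities are known for bilinears \cite{GGHPR,GP,FMP}, and are derived for all Killing forms in Appendix A:
\begin{gather}
g(\nabla_XK,Y)=-4c\,\langle(\widetilde{X}\wedge\widetilde{Y}\wedge F+2i_Yi_XF).\omega\rangle,\label{dK}\\
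df=8c\,i_KF\quad(n=5),\qquad d\Omega=-i_KF\quad(n=11).\label{df}
\end{gather}
The right hand side of (\ref{dK}) is antisymmetric in $X$ and $Y$, so $K$ is a Killing vector field. Since $i_KF$ is exact and $F$ is closed, ${\cal L}_KF=0$. Hence $K$ belongs to the Lie algebra $\mathfrak{k}$ of Killing vector fields preserving $F$ (complexified for $n=5$).

Lie derivatives along $\mathfrak{k}$ preserve (\ref{kfe}). So $\mathfrak{F}$ and $\mathfrak{F}^+$ are $\mathfrak{k}$-modules, and the map $\omega\mapsto K$ is equivariant. We call a bracket on either space \emph{invariant} if ${\cal L}_X$ is a derivation of it for all $X\in\mathfrak{k}$. Every bracket given by a covariant formula in the background fields is invariant.

\subsection{Limits of the Clifford Bracket}

For $\omega_1,\omega_2\in\mathfrak{F}$, equations (\ref{adj}) and (\ref{kfe}) give
\begin{equation}
\nabla_X(\omega_1.\omega_2)=-\beta_X.\omega_1.\omega_2-\omega_1.\omega_2.\beta_X^t-8c\,\omega_1.i_XF.\omega_2.
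\end{equation}
So $[\omega_1,\omega_2]_{Cl}$ is a Killing form exactly when
\begin{equation}\label{cond}
\omega_1.i_XF.\omega_2=\omega_2.i_XF.\omega_1\quad\text{for all }X.
\end{equation}
This is the extra condition of \cite{AE}.

\emph{The condition holds on $\mathfrak{F}^+$ if and only if the inner products of all Killing spinors are constant.} Indeed, put $h_{12}=(\epsilon_1,i_XF.\epsilon_2)$, so that $X(\epsilon_1,\epsilon_2)=-8c\,h_{12}$. For $\omega_j=\epsilon_j\bar{\epsilon}_j$, condition (\ref{cond}) reads
\begin{equation}
h_{12}\,\epsilon_1\bar{\epsilon}_2=h_{21}\,\epsilon_2\bar{\epsilon}_1.
\end{equation}
For independent spinors this means $h_{12}=h_{21}=0$. If there are at least two independent Killing spinors, the dependent pairs follow by continuity. A single Killing spinor can occur only for $n=11$, where $h$ is antisymmetric and so vanishes. For $n=5$ the equation commutes with the quaternionic structure of $S$, and the number of Killing spinors is even.

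In particular, the condition fails on every maximally supersymmetric background with $F\neq0$. On a half supersymmetric five dimensional solution the Killing spinors span a quaternionic line, and the condition says that $f=(\epsilon,\epsilon)$ is constant. By \cite{GGHPR}, the solutions with $f=0$ form the null class. Those with $f\neq0$ are built on a hyper-K\"ahler base $h$, on which the Laplacian of $f^{-1}$ is proportional to the square of the self-dual part of a rotation 2-form $d\sigma$. So for constant $f\neq0$ the metric is locally $(dt+\sigma)^2-h$, with $d\sigma$ anti-self-dual. The condition fails on all other half supersymmetric solutions, including the black holes.

Changing the coefficients in the Clifford bracket does not help. \emph{Let $\mu$ be a Lorentz covariant bilinear product on forms, built from the metric and orientation alone and without derivatives. If $\mu(\mathfrak{F},\mathfrak{F})\subset\mathfrak{F}$ on one maximally supersymmetric background with $F\neq0$, then $\mu=0$.}

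To prove this, complexify and let $b\in\mathfrak{gl}(S)$ act on forms by $\omega\mapsto b.\omega+\omega.b^t$. Every form at a point is the value of a Killing form, and $\nabla\mu=0$. So the stabilizer of $\mu$ in $\mathfrak{gl}(S)$ contains all $\beta_X=4c\,i_XF-2c\,\widetilde{X}\wedge F$. It also contains $\Lambda^2$ by covariance, and is therefore a sum of the inequivalent irreducible modules $\Lambda^p$, $p\leq(n-1)/2$. For $n=5$ it contains $\Lambda^1\oplus\Lambda^2=\mathfrak{sl}(S)$. For $n=11$ it contains $\Lambda^3$ and $\Lambda^6\cong\Lambda^5$. The commutators $[e^{123},e^{12456}]_{Cl}$ and $[e^{123},e^{1234}]_{Cl}$ then supply $\Lambda^4$ and $\Lambda^1$, so it again contains $\mathfrak{sl}(S)$. The central element $i\in SL(S)$ acts on forms as $-1$, and invariance under it gives $\mu=-\mu$.

\section{Unconditional Algebra Structures}

We therefore turn to first order operations. For Killing forms $\omega_j$ with vector fields $K_j$, put
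\begin{equation}\label{leib}
\omega_1\circ\omega_2={\cal L}_{K_1}\omega_2.
\end{equation}
This is again a Killing form, and its vector field is $[K_1,K_2]$. From $[{\cal L}_{K_1},{\cal L}_{K_2}]={\cal L}_{[K_1,K_2]}$ we obtain
\begin{equation}\label{leibid}
\omega_1\circ(\omega_2\circ\omega_3)=(\omega_1\circ\omega_2)\circ\omega_3+\omega_2\circ(\omega_1\circ\omega_3).
\end{equation}
Hence \emph{$\mathfrak{F}$ is a Leibniz algebra on every background, and $\omega\mapsto K$ is a homomorphism.} This is the standard Leibniz product of a module with an equivariant map to its Lie algebra \cite{KW}. A Leibniz algebra of the same type is formed by the Killing vectors of generalized geometry \cite{CS}. The product (\ref{leib}) is not antisymmetric in general, and the question is whether it can be replaced by a Lie bracket.

\subsection{Five Dimensional Supergravity}

Write a Killing form as $\omega=f+\widetilde{K}+J$, where $J$ is its 2-form part. \emph{On every five dimensional background, $\mathfrak{F}$ is a Lie algebra under the invariant bracket}
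\begin{equation}\label{five}
[\omega_1,\omega_2]=-\frac{2}{\sqrt{3}}F(K_1,K_2)+\widetilde{[K_1,K_2]}+{\cal L}_{K_1}J_2-{\cal L}_{K_2}J_1,
\end{equation}
\emph{and $\omega\mapsto K$ is a homomorphism.}

For the proof, apply $t$ to (\ref{kfe}). The two terms $\beta_X.\omega$ and $\omega.\beta_X^t$ are exchanged, so $\omega^t=f+\widetilde{K}-J$ is also a Killing form. Thus
\begin{equation}
\mathfrak{F}=\mathfrak{F}_{01}\oplus\mathfrak{F}_2,
\end{equation}
where $\mathfrak{F}_{01}$ consists of the solutions $f+\widetilde{K}$ and $\mathfrak{F}_2$ of the solutions $J$. Both summands are $\mathfrak{k}$-modules. By (\ref{df}),
\begin{equation}\label{skew}
{\cal L}_{K_1}f_2=8c\,F(K_2,K_1)=-{\cal L}_{K_2}f_1.
\end{equation}
So on $\mathfrak{F}_{01}$ the product (\ref{leib}) is antisymmetric and equals the first two terms of (\ref{five}). Identity (\ref{leibid}) then becomes the Jacobi identity. This Lie algebra, which is the usual extension of Killing vector fields by their moment maps, acts on $\mathfrak{F}_2$ by Lie derivatives. Formula (\ref{five}) is the bracket of the semidirect product $\mathfrak{F}_{01}\ltimes\mathfrak{F}_2$. Hence it closes and satisfies the Jacobi identity, with no condition on $\omega_1$ and $\omega_2$.

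The result extends to minimal gauged supergravity \cite{GG}. There $\beta_X$ acquires a term $i\lambda\widetilde{X}$, with $\lambda$ real and nonzero, and a $U(1)$ connection that cancels in $\epsilon\bar{\epsilon}'$. The Killing form equation becomes
\begin{equation}\label{gauged}
\nabla_X\omega=-\beta_X.\omega-\omega.\beta_X^t-i\lambda[\widetilde{X},\omega]_{Cl},
\end{equation}
with $\beta_X$ as in (\ref{kse}). \emph{The solutions of (\ref{gauged}) are a Lie algebra under the product (\ref{leib}) itself.}

Indeed, the new term leaves the equation for $df$ unchanged and adds $-2i\lambda J(X,Y)$ to (\ref{dK}). So $K$ still lies in $\mathfrak{k}$, and (\ref{leibid}) and (\ref{skew}) still hold. The old terms of (\ref{dK}) involve only $f$ and $K$, because 4-forms act as 1-forms. A solution with $f=0$ and $K=0$ therefore has $J=0$. By (\ref{skew}), the solution $\omega_1\circ\omega_2+\omega_2\circ\omega_1$ has vanishing scalar and vector parts. Hence it is zero.

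\subsection{Eleven Dimensional Supergravity}

In eleven dimensions a Lie bracket exists whenever the map $\omega\mapsto K$ has a $\mathfrak{k}$-equivariant section $\sigma$ over its image. One can then take
\begin{equation}\label{split}
[\omega_1,\omega_2]={\cal L}_{K_1}\omega_2-{\cal L}_{K_2}\omega_1-\sigma([K_1,K_2]).
\end{equation}
Writing $\omega_j=\sigma(K_j)+\nu_j$ turns the right hand side into $\sigma([K_1,K_2])+{\cal L}_{K_1}\nu_2-{\cal L}_{K_2}\nu_1$, which is the bracket of a semidirect product. A section exists if $\mathfrak{k}$ is semisimple, as it is for $AdS_4\times S^7$ and $AdS_7\times S^4$. In Minkowski space the fields $K$ commute, and the zero bracket suffices.

Locally there is only one other maximally supersymmetric solution \cite{FP2}, the plane wave \cite{KG,FP1}
\begin{equation}\label{wave}
g=2dx^+dx^--\sum_{j=1}^9a_j^2(x^j)^2(dx^-)^2+\sum_{j=1}^9(dx^j)^2,\qquad F=12\,dx^-\wedge dx^1\wedge dx^2\wedge dx^3,
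\end{equation}
with $a_j=4$ for $j\leq3$ and $a_j=2$ for $j\geq4$. On it the map $\omega\mapsto K$ sends $\mathfrak{F}^+$ onto $\mathfrak{k}$ (Appendix B). In Section IV we prove the following two statements for this background.

\emph{(I) Let $\mathfrak{a}$ be $\mathfrak{F}$ or $\mathfrak{F}^+$. No invariant Lie bracket on $\mathfrak{a}$ admits a $\mathfrak{k}$-equivariant homomorphism onto $\mathfrak{k}$. In particular, there is no invariant Lie bracket for which $\omega\mapsto K$ is a homomorphism.}

\emph{(II) There is no $\mathfrak{k}$-equivariant injection of $\mathfrak{k}$ into $\mathfrak{F}$.}

Statement (I) makes no assumption about the locality or the order of the bracket. It excludes every covariant eleven dimensional analogue of (\ref{five}). Statement (II) excludes a maximal superalgebra in the sense of \cite{FHMS}, whose even part would be the module $\mathfrak{F}^+$ and would contain $\mathfrak{k}$.

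The obstruction also affects $AdS_4\times S^7$. Maximally supersymmetric solutions have parallel flux and are locally determined by a decomposable 4-form at a point, null for the wave \cite{FP2}. On them, derivatives can be eliminated by (\ref{kfe}), and a covariant formula reduces to an algebraic product $\mu_F$. Closure means that all $\beta_X$ annihilate $\mu_F$. Antisymmetry, the Jacobi identity and, by (\ref{dK}), the homomorphism property are algebraic conditions as well. All of them survive limits, and null decomposable forms are limits of those describing $AdS_4\times S^7$. Hence \emph{no formula that is continuous on all decomposable 4-forms gives a Lie bracket on $AdS_4\times S^7$, for all radii, with $\omega\mapsto K$ a homomorphism.} In particular (\ref{split}) is not polynomial in the flux.

The compatibility with Killing vector fields cannot be dropped from (I). We have $\beta_X^t.F+F.\beta_X=3c[\widetilde{X},F.F]_{Cl}$, which vanishes for decomposable $F$. So $\omega_1.F.\omega_2$ is a Killing form on every maximally supersymmetric solution, and
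\begin{equation}
\omega_1.F.\omega_2-\omega_2.F.\omega_1
\end{equation}
is an invariant Lie bracket there. On $\mathfrak{F}^+$ of $AdS_4\times S^7$ it gives $\mathfrak{sp}(32,\mathbb{R})$, the even part of the maximal superalgebra found in \cite{FHMS}.

\section{The Obstruction on the Plane Wave}

The symmetry algebra $\mathfrak{k}$ of (\ref{wave}) is spanned by the rotations $\mathfrak{so}(3)\oplus\mathfrak{so}(6)$ and by \cite{FP1}
\begin{equation}
H=\partial_-,\qquad Z=\partial_+,\qquad P^\pm_j=e^{\pm ia_jx^-}(\partial_j\mp ia_jx^j\partial_+).
\end{equation}
We complexify throughout. The rotation group becomes $G=SL_2\times SL_4$, and a subscript $k$ on a module denotes the eigenspace of $H$ with eigenvalue $ik$. The combinations of the $P^+_j$ with $j\leq3$ are written $P_v$, and those of the $P^-_j$ are written $\bar{P}_v$, with $v\in\mathfrak{sl}_2$. Then $\mathfrak{k}_0=\mathbb{C}H\oplus\mathbb{C}Z\oplus\mathrm{Lie}(G)$, and $\mathfrak{k}_4$ consists of the $P_v$.

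Put $m=2$ for $\mathfrak{a}=\mathfrak{F}$ and $m=1$ for $\mathfrak{a}=\mathfrak{F}^+$. Let
\begin{equation}\label{E}
E=\mathfrak{gl}_2\otimes W,\qquad W=\mathfrak{gl}_4\otimes\mathbb{C}^m.
\end{equation}
The group $G$ acts by conjugation, so $E$ is $m$ copies of $(1,1)\oplus(3,1)\oplus(1,15)\oplus(3,15)$. Appendix B establishes the following facts. We have $\mathfrak{a}_8=0$. There is a $G$-submodule $R\subset\mathfrak{a}_0$ annihilated by all $P_j^\pm$. Each of $\mathfrak{a}_0/R$, $R$, $\mathfrak{a}_4$ and $\mathfrak{a}_{-4}$ is a copy of $E$, and
\begin{equation}\label{action}
\begin{aligned}
P_v&:\mathfrak{a}_0/R\to\mathfrak{a}_4, & w&\mapsto vw,\\
\bar{P}_v&:\mathfrak{a}_0/R\to\mathfrak{a}_{-4}, & w&\mapsto wv,\\
\bar{P}_v&:\mathfrak{a}_4\to R, & u&\mapsto uv.
\end{aligned}
\end{equation}
Here $v$ multiplies the factor $\mathfrak{gl}_2$. These maps are bijective for invertible $v$.

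Statement (II) follows at once. Let $\iota:\mathfrak{k}\to\mathfrak{F}$ be equivariant and let $T\in\mathfrak{so}(6)$. Since $T$ commutes with $H$ and the $P_v$, we have $\iota(T)\in R$. Then $\iota([P^+_j,T])=0$ for $j\geq4$, so $\iota$ is not injective.

For (I), suppose that $\mathfrak{a}$ has an invariant Lie bracket and that $\pi:\mathfrak{a}\to\mathfrak{k}$ is a surjective equivariant homomorphism. Invariance under $H$ gives $[\mathfrak{a}_k,\mathfrak{a}_l]\subset\mathfrak{a}_{k+l}$. We reach a contradiction in five steps.

i) \emph{$R$ is an ideal of $\mathfrak{a}_0$ and commutes with $\mathfrak{a}_4$.} For invertible $v$, $R$ is the kernel of the derivation $P_v$ on $\mathfrak{a}_0$, so it is a subalgebra. For $\rho\in R$, let $\tau_\rho$, $T_\rho$ and $T'_\rho$ be the maps induced by $\mathrm{ad}\,\rho$ on $\mathfrak{a}_0/R$, $\mathfrak{a}_4$ and $\mathfrak{a}_{-4}$. Since $P_v$ and $\bar{P}_v$ annihilate $\rho$,
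\begin{equation}
T_\rho(vw)=v\,\tau_\rho(w),\qquad T'_\rho(wv)=\tau_\rho(w)\,v.
\end{equation}
For invertible $v'\in\mathfrak{sl}_2$ the square $v'^2$ is a nonzero scalar. Therefore
\begin{equation}
v'\tau_\rho(v'vw)=T_\rho(v'^2vw)=v'^2v\,\tau_\rho(w).
\end{equation}
So $\tau_\rho$ commutes with left multiplication by the products $v'v$, and these span $\mathfrak{gl}_2$. In the same way it commutes with right multiplications. Hence $\tau_\rho=T_\rho=1\otimes t_\rho$ with $t_\rho\in\mathrm{End}(W)$.

Now take $u=b\otimes x$ and $u'=b'\otimes x'$ in $\mathfrak{a}_4$, with $b$ and $b'$ linearly independent. Their bracket lies in $\mathfrak{a}_8=0$, so
\begin{equation}
0=\bar{P}_v[u,u']=[uv,u']-[u'v,u]=b'\otimes t_{uv}x'-b\otimes t_{u'v}x.
\end{equation}
Thus $t_{uv}x'=0$ for every $x'$. The elements $uv$ span $R$, so all $t_\rho$ vanish, which is the claim.

It follows that $\mathfrak{g}=\mathfrak{a}_0/R$ is a Lie algebra and that $V=\mathfrak{a}_4$ is a $\mathfrak{g}$-module. The derivation property makes $P_v:\mathfrak{g}\to V$ a cocycle,
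\begin{equation}
P_v[w,w']=w\cdot P_vw'-w'\cdot P_vw,
\end{equation}
and it is bijective for invertible $v$. Bijective cocycles are familiar from left-symmetric algebras, where Whitehead's lemma is the usual source of obstructions \cite{Helmstetter}. We use it in the next step.

ii) \emph{Restriction to a Levi subalgebra.} The elements of $\pi(R)$ commute with all $P_j^\pm$, so they are multiples of $Z$. Hence $\pi$ induces a $G$-equivariant homomorphism of $\mathfrak{g}$ onto $\mathrm{Lie}(G)$. A reductive group of automorphisms preserves some Levi subalgebra \cite{Mostow}, so we may choose a $G$-invariant Levi subalgebra $\mathfrak{l}\subset\mathfrak{g}$. It splits into $G$-invariant ideals
\begin{equation}
\mathfrak{l}=\mathfrak{s}\oplus\mathfrak{l}',
\end{equation}
where $\mathfrak{l}'$ is the kernel of this homomorphism on $\mathfrak{l}$. Let $s:\mathrm{Lie}(G)\to\mathfrak{s}$ be the inverse of its restriction to $\mathfrak{s}$.

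By Whitehead's lemma there is a unique $x_v\in\mathfrak{l}\cdot V$ such that
\begin{equation}\label{white}
P_vw=w\cdot x_v\qquad(w\in\mathfrak{l}).
\end{equation}
Uniqueness makes $x_v$ linear and $G$-equivariant in $v$. Let $N$ be the kernel of $\pi:V\to\mathfrak{k}_4$. By complete reducibility $V=V_3\oplus N$, where $V_3$ is invariant under $\mathfrak{l}$ and $G$ and has type $(3,1)$. Write $x_v=p_v+y_v$ accordingly.

The algebra $s(\mathfrak{sl}_4)$ acts trivially on the three dimensional space $V_3$. So for invertible $v$ and nonzero $T\in\mathfrak{sl}_4$,
\begin{equation}\label{sT}
s(T)\cdot y_v=P_v\,s(T)\neq0.
\end{equation}
The $y_v$ therefore span a copy of $(3,1)$ in $N$. But $N$ contains only $m-1$ such copies. This proves (I) for $\mathfrak{F}^+$. From now on $m=2$, and the $y_v$ span the only copy of $(3,1)$ in $N$.

iii) \emph{The $y_v$ lie in an irreducible module of dimension 64.} For $M\in\mathrm{Lie}(G)$, let $A_M$ be the action of $s(M)$ on $\mathfrak{g}$ and on $V$, and put $B_M={\cal L}_M-A_M$. Equivariance of $s$ gives $[{\cal L}_M,A_{M'}]=A_{[M,M']}$. So $A$ and $B$ are commuting representations by derivations. They define an action of $G\times G$ whose diagonal is the original action of $G$.

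An irreducible summand of $\mathfrak{g}$ or $V$ has the form $(a\otimes\alpha)\boxtimes(b\otimes\alpha')$, where $a,b$ are $SL_2$-modules and $\alpha,\alpha'$ are $SL_4$-modules. On the diagonal only trivial and adjoint modules of each simple factor occur. The highest weights in each pair must therefore add up to zero or to the highest root, and this leaves
\begin{equation}\label{list}
(a,b)\in\{(1,1),(3,1),(1,3),(2,2)\},\qquad (\alpha,\alpha')\in\{(1,1),(15,1),(1,15),(4,\bar{4}),(\bar{4},4)\}.
\end{equation}

Since $(3,1)$ occurs once in $N$, all $y_v$ lie in one irreducible summand $Y\subset N$. They are invariant under the diagonal $SL_4$, but by (\ref{sT}) not under $s(\mathfrak{sl}_4)$. So for $Y$ the pair $(\alpha,\alpha')$ is $(4,\bar{4})$ or $(\bar{4},4)$.

Next, equivariance forces $s(v)=v\otimes1\otimes\zeta$ for $v\in\mathfrak{sl}_2$, with a fixed nonzero $\zeta\in\mathbb{C}^2$. For invertible $v$,
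\begin{equation}
s(v)\cdot x_v=P_v\,s(v)=v^2\otimes1\otimes\zeta
\end{equation}
is a nonzero $G$-invariant vector in $V_3\oplus Y$. Thus $Y$ contains both a singlet and a triplet of the diagonal $SL_2$, and $(a,b)=(2,2)$. We conclude that $Y=U_1\boxtimes U_2$ with $\dim U_1=\dim U_2=8$.

iv) \emph{A subalgebra of $\mathfrak{g}$ moves $y_v$ onto all of $Y$.} Grade $\mathfrak{g}$ and $V$ by the characters of the centre of the first factor of $G\times G$, written additively as superscripts. The bracket and the action respect this grading. Both $\mathfrak{l}$ and $V_3$ have degree zero. Let $\delta$ be the degree of $Y$.

By (\ref{list}), the degree $2\delta$ does not occur, and every irreducible summand of degree $\delta$ is isomorphic to $Y$. Since $\dim V=128$ and $V_3\neq0$, we have $V^\delta=Y$.

The map $w\mapsto P_vw-w\cdot x_v$ is a cocycle that vanishes on $\mathfrak{l}$. It therefore commutes with $\mathfrak{l}$ and preserves degrees. The map $w\mapsto w\cdot p_v$ preserves degrees too. Hence
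\begin{equation}\label{deg}
P_vw=w\cdot y_v+P^0_vw,
\end{equation}
where $P_v^0$ preserves degrees and the first term raises them by $\delta$.

Fix an invertible $v$. By (\ref{deg}) and (\ref{sT}), the injective map $P_v$ sends $\mathfrak{g}^\delta\oplus s(\mathfrak{sl}_4)$ into $Y$. If $\mathfrak{g}^\delta$ were nonzero, this space would have dimension at least $64+15$, which is impossible. So $\mathfrak{g}^\delta=0$. The component of $P_vw$ in $Y$ then comes only from the first term of (\ref{deg}), and surjectivity of $P_v$ gives
\begin{equation}\label{onto}
\mathfrak{g}^0\cdot y_v=Y.
\end{equation}

v) \emph{The contradiction.} The space $Y$ is an irreducible module for $\mathfrak{g}^0\rtimes\mathrm{Lie}(G)$. The radical of $\mathfrak{g}^0$ is a solvable ideal of this algebra, so it acts on $Y$ by scalars. Also $\mathfrak{l}$ is a Levi subalgebra of $\mathfrak{g}^0$, and $\dim\mathfrak{s}=18$. By (\ref{onto}), the image of $\mathfrak{l}'$ in $\mathrm{End}(Y)$ has dimension at least $64-1-18=45$.

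This image commutes with $\mathfrak{s}$, so it is a subalgebra of $\mathfrak{sl}(U_2)$. It is normalized by $B$, under which
\begin{equation}
\mathfrak{sl}(U_2)=(\mathfrak{sl}_2\otimes1)\oplus(1\otimes\mathfrak{sl}_4)\oplus(\mathfrak{sl}_2\otimes\mathfrak{sl}_4)
\end{equation}
has irreducible summands of dimensions 3, 15 and 45. The image must contain the last summand. Since $[v\otimes T,v\otimes T']=v^2\otimes[T,T']$, it also contains the second. Therefore $\dim\mathfrak{l}\geq18+60=78$.

On the other hand, by (\ref{white}) the map $P_v$ injects $\mathfrak{l}$ into $V_3\oplus Y$, which has dimension 67. This contradiction completes the proof of (I).

\section{Conclusion}

The extra condition that the Clifford bracket imposes on supergravity Killing forms is restrictive. On the bilinears it requires all inner products of Killing spinors to be constant, and no flux independent algebraic bracket avoids it. Once first order brackets are allowed, five and eleven dimensions behave differently. In five dimensions the Killing forms of every background are a Lie algebra whose bracket extends that of Killing vector fields, with or without gauging. In eleven dimensions they are always a Leibniz algebra, but the plane wave shows that no covariant Lie bracket with the same property exists.

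The eleven dimensional result concerns brackets that respect the symmetries and reproduce the Lie algebra of Killing vector fields. Among maximally supersymmetric solutions, the wave is the only one without such a bracket. We have not classified the less supersymmetric backgrounds that admit one. Our results suggest that a general extension of Killing superalgebras by higher degree forms should start from the Leibniz product, or else should contain more generators than the Killing forms.

\begin{appendix}

\section{Differential Identities for Killing Forms}

In the appendices we omit tildes and Clifford dots. If $\nabla\alpha=0$ at a point, then (\ref{kfe}) and cyclicity of the trace give
\begin{equation}\label{trace}
X\langle\alpha\omega\rangle=-\langle(\alpha\beta_X+\beta_X^t\alpha)\,\omega\rangle
\end{equation}
at that point. For $\alpha=1$ and $n=5$, (\ref{adj}) gives $Xf=-8c\,F(X,K)$. This is the first equation of (\ref{df}).

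For the other identities, let $X,Y,Z$ be distinct elements of an orthonormal frame. By linearity we may take $F$ to be a monomial in this frame. Then $XF=\varepsilon_XFX$, where $\varepsilon_X=-1$ if $F$ contains $X$ and $\varepsilon_X=1$ otherwise. We find $X\beta_X+\beta^t_XX=0$ and
\begin{equation}
Y\beta_X+\beta_X^tY=c\,(3\varepsilon_X+3\varepsilon_Y-\varepsilon_X\varepsilon_Y-1)\,FXY=4c\,(X\wedge Y\wedge F+2i_Yi_XF).
\end{equation}
With (\ref{trace}) this proves (\ref{dK}). Similarly, for $n=11$,
\begin{equation}
\sum_{\mathrm{cyc}}(YZ\beta_X+\beta_X^tYZ)=3c\,(\varepsilon_X-1)(\varepsilon_Y-1)(\varepsilon_Z-1)\,FXYZ=-24c\,i_Zi_Yi_XF.
\end{equation}
Since $24c=1$, we obtain $d\Omega(X,Y,Z)=F(X,Y,Z,K)$, which is the second equation of (\ref{df}).

\section{Symmetries Acting on the Killing Forms of the Wave}

The wave (\ref{wave}) has 32 Killing spinors \cite{KG,FP1}, and we identify them with their values at the origin. Then $\mathfrak{F}=S\otimes S$, and $\mathfrak{F}^+$ is the symmetric square, which consists of the forms of degrees 1, 2 and 5. The spinorial Lie derivative $\nabla_X+\frac{1}{4}d\widetilde{X}$ of \cite{Kosmann} induces the Lie derivative on forms. On Killing spinors it acts by the value of $-\beta_X+\frac{1}{4}d\widetilde{X}$ at the origin.

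Put $\theta=dx^-$, $\bar{\theta}=dx^+$, $e_j=dx^j$ and $I=e_1e_2e_3$ at the origin. Then $\theta^2=\bar{\theta}^2=0$, $\theta\bar{\theta}+\bar{\theta}\theta=2$, $I^2=-1$ and $F=12\,\theta I$. Also $d\widetilde{H}=0$ and $d\widetilde{P}^\pm_j=\pm2ia_j\theta e_j$ there. Substitution shows that $Z$ acts as zero and that
\begin{equation}
H\mapsto-\tfrac{1}{2}(\bar{\theta}\theta+3\theta\bar{\theta})I,\qquad
P^\pm_j\mapsto\begin{cases}2\theta e_j(I\pm i), & j\leq3,\\ \theta e_j(-I\pm i), & j\geq4.\end{cases}
\end{equation}
The rotations act by the spin representation. These formulas agree with the Killing spinors computed in \cite{FP1}.

Let $Q=\ker\bar{\theta}$ and $q=\ker\theta=\theta Q$. Then $H$ acts as $-I$ on $Q$ and as $-3I$ on $q$. Since $\theta$ anticommutes with $I$,
\begin{equation}
S\otimes\mathbb{C}=Q_{-1}\oplus Q_1\oplus q_3\oplus q_{-3},\qquad q_3=\theta Q_{-1},\qquad q_{-3}=\theta Q_1.
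\end{equation}
The space $Q$ is the spin module of the nine transverse directions. So $Q_{-1}\cong q_3\cong U$ and $Q_1\cong q_{-3}\cong U^*$ as $G$-modules, where $U=\mathbb{C}^2\otimes\mathbb{C}^4$.

All $P^\pm_j$ annihilate $q$. For $j\leq3$, the operator $P^+_j$ is $4i\theta e_j$ on $Q_{-1}$ and zero on $Q_1$, while $P^-_j$ is $-4i\theta e_j$ on $Q_1$ and zero on $Q_{-1}$. Up to overall signs, these $e_j$ act as the Pauli matrices on the factor $\mathbb{C}^2$ of $U$, and as their transposes on $U^*$. Taking tensor products, we find $\mathfrak{a}_8=0$ and
\begin{equation}
\mathfrak{a}_0=(Q_{-1}\otimes Q_1\oplus q_3\otimes q_{-3})\otimes\mathbb{C}^m,\qquad
\mathfrak{a}_4=q_3\otimes Q_1\otimes\mathbb{C}^m,\qquad
\mathfrak{a}_{-4}=Q_{-1}\otimes q_{-3}\otimes\mathbb{C}^m.
\end{equation}
For $\mathfrak{F}$, the factor $\mathbb{C}^2$ records the order of the two spinors. Let $R=q_3\otimes q_{-3}\otimes\mathbb{C}^m$ and use $U\otimes U^*=\mathfrak{gl}_2\otimes\mathfrak{gl}_4$. After normalizing $P_v$ and $\bar{P}_v$, this gives (\ref{E}) and (\ref{action}).

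It remains to show that $\omega\mapsto K$ maps $\mathfrak{F}^+$ onto $\mathfrak{k}$. The image is an ideal. The $H$ component of $K$ is $dx^-(K)$ at the origin, and its rotational components are given by $g(\nabla_jK,\partial_k)$ there. The 1-form part of $\omega$ is arbitrary, so the $H$ component can be made nonzero. By (\ref{dK}), the $(1,2)$ component pairs $\omega$ with the nonzero 2-form $i_{\partial_2}i_{\partial_1}F$. The $(4,5)$ component pairs it with $e_4\wedge e_5\wedge F$, which acts as a nonzero 5-form. Each can therefore be made nonzero on $\mathfrak{F}^+$.

Modulo the Heisenberg ideal spanned by $Z$ and the $P_j^\pm$, the image is thus an ideal of $\mathbb{C}H\oplus\mathfrak{so}(3)\oplus\mathfrak{so}(6)$ with nonzero projection on each summand, so it is the whole quotient. Taking brackets with the $P_j^\pm$ shows that the image also contains the Heisenberg ideal.

\end{appendix}

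\end{document}
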